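\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\BSR}{\mathsf{BSR}}
\newcommand{\pspace}{\textsf{PSPACE}}
\newcommand{\nexp}{\textsf{NEXPTIME}}
\newcommand{\expspace}{\textsf{EXPSPACE}}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Number of Universal Quantifiers in Bernays-Sch\"onfinkel-Ramsey Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study finite and infinite satisfiability for Separation Logic with $k\geq2$ record fields and quantifier prefix $\exists^*\forall^m$, with no restriction on the separating connectives. For unbounded $m$, Echenim, Iosif and Peltier proved both problems undecidable. We show that they are \pspace-complete for $m\leq\max(4,k)$, and that this is exactly the range in which polynomial-size models exist. Outside this range they are undecidable, with the possible exception of four pairs $(k,m)$. In particular, for $k\geq5$ they are decidable if and only if $m\leq k$. For the four remaining pairs we leave decidability open and prove lower bounds, ranging from \nexp-hard to non-elementary. The upper bounds come from rewiring a heap without changing what $m$ variables can observe. The lower bounds use the finiteness of the heap to force the existence of cells by counting.
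\end{abstract}

\section{Introduction}

Separation Logic \cite{IO01,Rey02} is an assertion language for programs that manipulate pointers. Its version $\SL^k$ describes finite heaps in which each allocated location stores $k$ locations. The separating conjunction $*$ splits the heap, and the separating implication $\wand$ quantifies over its extensions. A counterexample to an entailment between existential assertions is a model of a sentence with prefix $\exists^*\forall^*$. These sentences form the Bernays-Sch\"onfinkel-Ramsey fragment $\BSR(\SL^k)$.

Echenim, Iosif and Peltier \cite{EIP18} proved that satisfiability for $\BSR(\SL^k)$ is undecidable when $k\geq2$, over finite as well as infinite universes. They obtained \pspace-complete fragments by restricting the positive occurrences of $\wand$. These restrictions exclude the usual way of saying that no pointer dangles. Here we leave the connectives unrestricted and bound the number $m$ of universal variables, which is the number of existential variables on the right of the entailment. We write $\BSR_m(\SL^k)$ for the resulting fragment.

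\medskip\noindent\textbf{Our contributions.}
The following hold for all $k\geq2$, for both finite and infinite satisfiability.
\begin{enumerate}
\item If $m\leq\max(4,k)$, then $\BSR_m(\SL^k)$ has polynomial-size models and is \pspace-complete, even when $k$ and $m$ belong to the input (Theorem~\ref{thm:pspace}).
\item If $m\geq\max(6,k+1)$ and $(k,m)\neq(2,6)$, then it is undecidable (Theorem~\ref{thm:undec}).
\item In the four remaining cases it has no polynomial bound on models, and it satisfies the lower bounds in the table below (Theorems~\ref{thm:five} and~\ref{thm:six}).
\end{enumerate}
\begin{center}\small
\begin{tabular}{c|c|l|c}
 & \pspace-complete & \ remaining cases & undecidable\\ \hline
$k=2$ & $m\leq4$ & \ $m=5$: \nexp-hard & $m\geq7$\\
 & & \ $m=6$: not elementary & \\
$k=3,4$ & $m\leq4$ & \ $m=5$: \expspace-hard & $m\geq6$\\
$k\geq5$ & $m\leq k$ & \ none & $m\geq k+1$
\end{tabular}
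\end{center}
Thus satisfiability is in \pspace\ \emph{if and only if} $m\leq\max(4,k)$. This is unconditional except for $(k,m)=(2,5)$, where it assumes $\pspace\neq\nexp$. We do not determine whether the four remaining cases are decidable.

The dependence on $k$ has a simple source: a points-to atom reveals a record only when all of its fields are named. With at most $k$ universal variables, a cell can be allocated and yet be impossible to inspect.

\medskip\noindent\textbf{Related Work.}
The closest work is \cite{EIP18}, later extended to uninterpreted predicates \cite{EIP20}. The reduction in \cite{EIP18} introduces universal variables for each term of a first-order sentence, and gives no bound on $m$. The case $k=1$ is \pspace-complete for all $m$ \cite{EIP18b}. Bounds on the number of variables have also been studied for non-prenex $\SL^1$, where one variable is decidable \cite{DGLM14} and two are not \cite{DD15}.

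Reynolds, Iosif and Serban \cite{RIS17} proposed to shrink a model by redirecting the pointers that leave a small set of locations. Their conclusion was refuted in \cite{EIP18}. Lemma~\ref{lem:hide} is a variant of their idea that is sound for $m\leq k$. Lemma~\ref{lem:threshold} is a form, uniform in $k$, of the known completeness of test formulae \cite{CYO01,Loz04,EIP18}.

Our lower bounds borrow three ideas. Cycles of injections between finite sets are used as in dependency theory \cite{CKV90}. Defining a torus from a unique origin follows Tobies \cite{Tob00}. Nested counters go back to Stockmeyer \cite{Sto74}.

\section{Preliminaries}

For $p,q\in\mathbb N\cup\{\infty\}$, we write $p=_nq$ if $p=q$ or $p,q\geq n$. If $p,p'$ are finite, $p=_{i+j}p'$ and $p=p_1+p_2$, then $p'=p_1'+p_2'$ for some $p_1'=_ip_1$ and $p_2'=_jp_2$. We call this \emph{splitting at $(i,j)$}.

A \emph{domino system} is a finite set of tiles with horizontal and vertical compatibility relations. We use the following problems, in which the domino system is part of the input and $n$ is in unary.
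\begin{description}
\item[(D1)] Whether some torus $\Z_a\times\Z_b$ can be tiled is undecidable \cite{GK72,BGG97}.
\item[(D2)] Whether $\Z_{2^n}\times\Z_{2^n}$ can be tiled with given tiles at $(0,0),\dots,(n-1,0)$ is \nexp-hard \cite[Section 6.1]{BGG97}.
\item[(D3)] Whether some $\Z_{2^n}\times\Z_b$ has a tiling that uses a given tile is \expspace-hard. This is the corridor encoding \cite{vEB97} of a deterministic machine that returns to its initial configuration exactly when it accepts.
\end{description}

\subsection{Separation Logic}

We use the syntax and semantics of \cite{EIP18}. The quantifier-free formulae of $\SL^k$ are
\[\phi::=\bot\mid\top\mid\emp\mid x\approx y\mid x\mapsto(y_1,\dots,y_k)\mid\neg\phi\mid\phi\wedge\phi\mid\phi*\phi\mid\phi\wand\phi.\]
A structure $\I=(U,s,h)$ has a countable universe $U$, a store $s$ mapping variables to $U$, and a heap $h$, which is a finite partial map from $U$ to $U^k$. It is finite or infinite according to $U$.

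The atom $\emp$ says that $h$ is empty, and $x\mapsto\mathbf y$ says that $h$ consists of the single entry $s(x)\mapsto s(\mathbf y)$. The formula $\phi_1*\phi_2$ holds if $h$ is a disjoint union of heaps satisfying $\phi_1$ and $\phi_2$. The formula $\phi_1\wand\phi_2$ holds if $h\uplus g$ satisfies $\phi_2$ for every heap $g$ that is disjoint from $h$ and satisfies $\phi_1$. The fragment $\BSR_m(\SL^k)$ consists of the sentences $\exists x_1\dots\exists x_n\forall y_1\dots\forall y_m\,.\,\phi$, with $n$ arbitrary and $\phi$ quantifier-free.

\subsection{Test Formulae}

The \emph{tests} over a finite set $X$ of variables are $x\approx y$ and
\[x\pto\mathbf y\;:=\;x\mapsto\mathbf y*\top,\qquad \alloc(x)\;:=\;x\mapsto(x,\dots,x)\wand\bot,\]
with all variables in $X$. The last two mean $h(s(x))=s(\mathbf y)$ and $s(x)\in\mathrm{dom}(h)$. Let $a(\I)$ and $f(\I)$ be the numbers of allocated and unallocated locations outside $s(X)$.

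\begin{lemma}\label{lem:threshold}
Let $1\leq n\leq N$, and let $\I,\I'$ be both finite or both infinite. Suppose that they agree on the tests over $X$, that $a+f\geq3N$ in both, and that $a(\I)=_na(\I')$ and $f(\I)=_nf(\I')$. Then they agree on all quantifier-free formulae over $X$ of size at most $n$.
\end{lemma}
\begin{proof}
We use induction on the formula. Atoms and boolean connectives are immediate. Write $a,f,a',f'$ for the four numbers, and let $n_1,n_2$ be the sizes of the arguments of a separating connective. By symmetry, it suffices to match each choice made in $\I$ by one in $\I'$.

A split of $h$ gives $a=a_1+a_2$, and its parts have parameters $(a_1,f+a_2)$ and $(a_2,f+a_1)$. Split the locations named by $X$ in the same way in $\I'$. If $f\geq n$, split $a'$ at $(n_1,n_2)$. Otherwise $f=f'$ and $a,a'\geq2N$, and we split $a'$ at $(N,N)$.

An extension $g$ with $e$ entries outside $s(X)$ gives $f=e+e_0$. The parameters of $g$ and $h\uplus g$ are $(e,a+e_0)$ and $(a+e,e_0)$. Copy $g$ on the named locations, replacing unnamed field values by an unnamed location of $\I'$. If the structures are infinite, allocate $e$ further locations. If they are finite and $a\geq n$, split $f'$ at $(n_1,n_2)$. Otherwise $a=a'$ and $f,f'\geq2N$, and we split $f'$ at $(N,N)$. In all cases the induction hypothesis applies. \qed
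\end{proof}

\begin{corollary}\label{cor:mc}
Checking a prenex sentence in a given finite structure, or in a given heap over an infinite universe, is in \pspace.
\end{corollary}
\begin{proof}
Evaluate recursively, enumerating assignments, subheaps and extensions. Over an infinite universe, unused locations are interchangeable, and by Lemma~\ref{lem:threshold} the number of unnamed entries of an extension can be bounded by the size of the sentence. \qed
\end{proof}

\section{From Heaps to Record Graphs}

This section isolates what $m$ variables observe in a heap, and shows how to shrink the heap without creating new observations.

\begin{definition}
A \emph{record graph} has finitely many vertices. Each vertex $v$ has a \emph{colour} and a tuple of pairwise distinct \emph{successors}, all different from $v$. The length of this tuple is the \emph{rank} of $v$. Vertices of positive rank also have a \emph{label}. The colour determines whether the rank is zero, and the label determines the rank. Some vertices are \emph{protected}, and each of them has a colour of its own. The unprotected vertices of positive rank are \emph{plain}, and they all have the same colour.
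\end{definition}

A \emph{pointer} is a pair formed by a vertex and one of its successors. The set $\cell(v)$ consists of $v$ and its successors. A vertex $v$ is \emph{visible} in a set $W$ if it has positive rank and $\cell(v)\subseteq W$. The \emph{view} of $W$ consists of the colours of its vertices, together with the labels and successor tuples of the visible ones.

We write $G'\preceq_mG$ if the two graphs have the same protected vertices, with the same colours, and the view of every set of at most $m$ vertices of $G'$ is isomorphic to a view in $G$. This relation is transitive. It holds whenever $G'$ is the restriction of $G$ to a successor-closed set containing the protected vertices.

Let $\varphi=\exists\mathbf x\forall y_1\dots\forall y_m.\phi$ have size $N$, with $m\geq1$, and let $(U,s,h)\models\forall\mathbf y.\phi$. Let $C$ be the set of values of $\mathbf x$, and assume $|U\setminus C|>8N$. We define a record graph $G$ on locations outside $C$.
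\begin{itemize}
\item The protected vertices are those occurring in some $h(c)$ with $c\in C$, together with $4N$ allocated and $4N$ unallocated locations. If there are fewer of one kind, we take all of that kind.
\item If $U$ is finite, the vertex set is $U\setminus C$. Otherwise it consists of the protected locations and the locations outside $C$ that occur in $h$.
\item The successors of $v$ are the entries of $h(v)$ outside $C\cup\{v\}$, in order of first occurrence. Its label is $h(v)$, with $v$ and its successors replaced by numbered placeholders.
\item The colour of a vertex of rank zero records whether it is allocated and, if so, the corresponding pattern $h(v)$.
\end{itemize}
Conversely, a graph $G'\preceq_mG$ with labels of this form describes a heap, where we keep $h$ on $C$. Its universe consists of $C$ and the vertices, plus infinitely many unused locations if $U$ is infinite.

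\begin{lemma}\label{lem:transfer}
The structure described by $G'$ is a model of $\varphi$.
\end{lemma}
\begin{proof}
Consider an assignment of $\mathbf y$ in this structure. Transfer it to $U$ by fixing $C$, applying an isomorphism of views to the vertices, and mapping the added unused locations injectively to unused ones. The isomorphism fixes protected vertices, so the two assignments agree on all tests, including those about $h$ on $C$.

If $G$ has fewer than $4N$ allocated vertices, they are all protected. Since every colour of $G'$ occurs in $G$, the graph $G'$ then has the same allocated vertices. Otherwise both graphs have at least $4N$ of them. The same holds for unallocated vertices. As $m\leq N$, Lemma~\ref{lem:threshold} applies with $n=N$. \qed
\end{proof}

\begin{lemma}\label{lem:hide}
If $m\leq k$ and $G$ has $p$ protected vertices, there is such a graph $G'\preceq_mG$ with at most $p+k+1$ vertices.
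\end{lemma}
\begin{proof}
If $G$ is larger, choose a set $S$ of $p+k+1$ vertices containing the protected ones. Whenever $v\in S$ has a successor outside $S$, replace its record by $k$ distinct vertices of $S\setminus\{v\}$. In $G$, the vertex $v$ is invisible in every subset of $S$. Its new cell has $k+1>m$ vertices, so it remains invisible in every set of size at most $m$. \qed
\end{proof}

The rest of this section treats $m=4$ and graphs of rank at most three. Here \emph{polynomial} means bounded by a fixed polynomial in the number of colours and labels and, when a set $K$ is given, in $|K|$. All sets called $K$ contain the protected vertices.

\subsection{Eliminating Branching}

\begin{definition}
A \emph{$K$-patch} for a vertex $x\notin K$ is a set $Q\ni x$ of at most four vertices outside $K$, in which at most one vertex has a successor outside $Q\cup K$. This vertex, if it exists, must differ from $x$ and is called the \emph{exit}.
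\end{definition}

A patch is a patch for each of its members other than the exit. If $K\subseteq K'$ and $x\notin K'$, then $Q\setminus K'$ is a $K'$-patch for $x$.

\begin{lemma}\label{lem:patch}
For every $G$ there are $G'\preceq_4G$ and a set $K$ of polynomial size such that every vertex of $G'$ outside $K$ has a $K$-patch.
\end{lemma}
\begin{proof}
Take a maximal family of pairwise disjoint pointers with plain sources. If it has fewer than $20$ members, let $K$ consist of their endpoints and the protected vertices. Then all singletons outside $K$ are patches.

Otherwise fix $20$ of these pointers and call them \emph{spare}. A set $Y$ of at most four vertices has at most $12$ successors, so:
\begin{quote}
$(\ast)$ At least four spare pointers avoid $Y$ and its successors. Adding some of their sources to a subset of $Y$ adds plain invisible vertices, and changes nothing else in its view.
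\end{quote}
For each isomorphism type of view of a cell of rank three, choose a \emph{representative} cell. Let $K$ contain the protected vertices, the cells of the spare sources, the representatives, and the successors of their vertices. Step 1 never modifies a cell contained in $K$, so $(\ast)$ and the views of the representatives persist.

\smallskip\emph{Step 1: rank three.}
Let $x\notin K$ have rank three, and let $X=\cell(x)$. If $X\setminus K$ is not a patch, then $X=\{x,a,y,z\}$, where $y,z\notin K$ both have a successor outside $X$. There are two cases.

(a) One of $y,z$, say $z$, belongs to no cell of rank one or two contained in $X$. Take a spare source $z'$ given by $(\ast)$ for $Y=X$. Replace $z$ by $z'$ in the successor tuples of all vertices whose cell is $X$. This exchanges, up to isomorphism, the views of $X$ and $X'=\{x,a,y,z'\}$. No other view of at most four vertices changes.

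(b) Otherwise $\cell(a)=\{a,y,z\}$, because only $x$ and $a$ can be visible in $X$. Let $\{x^*,a^*,y^*,z^*\}$ be the representative of the view of $X$. Redirect the fields of $x$ to $a^*,y^*,z^*$. As $x\notin K$ is not a successor of these vertices, $X'=\{x,a^*,y^*,z^*\}$ acquires the view of the representative. The new view of $X$ is that of $\{a,y,z\}$ with a plain invisible vertex added, which occurred before by $(\ast)$. No other view of at most four vertices changes.

After either operation, $X$ is no longer a cell and $X'$ has an invisible vertex in $K$. Hence neither set falls under (b). A cell that falls under (b) therefore still has its original view, and its representative exists. Each operation decreases the number of pointers ending outside $K$. When no operation applies, every vertex of rank three outside $K$ has a patch. From now on, $G$ denotes the resulting graph.

\smallskip\emph{Step 2: rank two.}
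A \emph{witness} for a label $\lambda$ of rank two is a tuple $(x,y,z,y',z')$ such that $x,y,z$ are plain, $x$ has label $\lambda$ and successors $y,z$, and $y',z'$ are successors of $y,z$, respectively, outside $\cell(x)$. For each $\lambda$, take a maximal family of pairwise disjoint witnesses. If it has at most two members, add their vertices to $K$.

A \emph{fork} is a vertex outside $K$ with no patch. Vertices of rank at most one have patches, so a fork $x$ has rank two. Its two successors lie outside $K$, and each has a successor outside $\cell(x)\cup K$. Thus $x$ gives a witness avoiding $K$, and its label $\lambda$ has three disjoint witnesses. We need two consequences.
\begin{description}
\item[(F1)] If $w$ has rank one and successor $x$, then $w\notin\cell(x)$, and only $w$ and $x$ are visible in $\cell(x)\cup\{w\}$. Otherwise this set, minus $K$, would be a patch for $x$.
\item[(F2)] For every vertex $w$, some witness $(x_1,\dots)$ for $\lambda$ avoids $w$ and has $x_1$ as the only visible vertex of $\cell(x_1)\cup\{w\}$. Indeed, $w$ occurs in at most one of the three witnesses, and it is visible together with at most one of their three cells.
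\end{description}

Starting from each successor $x_0\notin K$ of a vertex of $K$, repeatedly choose a patch for $x_l$ and let $x_{l+1}$ be its exit. Stop at a fork, at a patch without exit, or at a repetition. Let $S$ consist of $K$, all the $x_l$ and all the chosen patches. It contains at most $3|K|$ forks. Every other vertex of $S$ has its successors in $S$ and, if it is outside $K$, has a patch in $S$.

To obtain $G'$, restrict $G$ to $S$ and repair each fork $x$ that has a successor outside $S$, as follows. Add two fresh copies of $\Z_7$, consisting of plain vertices with the label of $x$, where $i$ has successors $(i+1,i+3)$. Let the successors of $x$ be the two zeros. Any two new cells share at most one vertex.

Let $W$ be a set of at most four vertices of $G'$. Suppose that $W$ contains no new cell. Then $W\cap S$ has the same view as in $G$, and $(\ast)$ accounts for the fresh vertices. Suppose instead that $W$ contains a new cell. It contains only one, and that cell has at most one old vertex. Another vertex can then be visible only if it has rank one and points to the repaired fork owning that cell. In that case (F1) provides the view in $G$, and otherwise (F2) does. Hence $G'\preceq_4G$. Finally, add the forks of $S$ and the fresh vertices to $K$. \qed
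\end{proof}

\subsection{Shortening Chains of Patches}

Consider a sequence $v_1,\dots,v_t$ of distinct vertices outside $K$, called its \emph{members}. The other vertices outside $K$ are \emph{external}. A position $p$ is a \emph{joint} if:
\begin{description}
\item[(J1)] every pointer from $v_q$ to $v_r$ with $q<p\leq r$ has $r=p$;
\item[(J2)] $v_p$ has a successor $v_q$ with $q>p$;
\item[(J3)] no $v_q$ with $q\geq p$ has both an external successor and a successor $v_r$ with $r<p$.
\end{description}

\begin{definition}
Call a position $p$, and the member $v_p$, \emph{interior} if $100<p\leq t-100$. The sequence is a \emph{corridor} if:
\begin{description}
\item[(C1)] pointers between members join positions at most $15$ apart, and only members point to interior members;
\item[(C2)] from each interior member, at least four members are reachable by paths of members;
\item[(C3)] for each interior $p$, one of $p,\dots,p+15$ is a joint.
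\end{description}
\end{definition}

\begin{lemma}\label{lem:splice}
A corridor of $G$ can be reduced to polynomial length by deleting interior members and redirecting pointers between members, so that the resulting graph satisfies $G'\preceq_4G$.
\end{lemma}
\begin{proof}
We show that a corridor exceeding a polynomial bound can be replaced by a shorter one.

Describe a position $p$ by the labels of $v_{p-150},\dots,v_{p+150}$ and the following information about each of their successors: its offset from $p$ if it is a member, its identity if it is in $K$, and otherwise just the fact that it is external. There are polynomially many descriptions. List the external successors in a tuple $E_p$, whose length is bounded by a constant.

In a long corridor, many joints have the same description and lie more than $400$ positions from each other and from the ends. Colour each pair $p<q$ of them by $\{(\alpha,\beta)\mid E_p(\alpha)=E_q(\beta)\}$. The number of colours is constant, so Ramsey's theorem gives a monochromatic triple $i<j<j'$. If $E_i(\alpha)=E_j(\beta)$, then also $E_i(\alpha)=E_{j'}(\beta)$, so $E_j(\beta)=E_{j'}(\beta)$. Therefore
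\begin{equation}\label{eq:ramsey}
E_i(\alpha)=E_j(\beta)\quad\text{implies}\quad E_i(\beta)=E_j(\beta).
\end{equation}

Let $d=j-i$ and delete $v_i,\dots,v_{j-1}$. Call the remaining members \emph{left} or \emph{right} according to their side of the seam. A pointer from a left member to a deleted $v_p$ is redirected to $v_{p+d}$. A pointer from a right member to a deleted $v_p$ is redirected to $v_{p-d}$. The descriptions of $i$ and $j$ agree and (C1)--(C3) are local, so the result is a corridor of the new graph $G'$.

Let $W$ be a set of at most four vertices of $G'$. A vertex with a redirected pointer has a deleted successor in $G$. So if no such vertex is visible in $W$, then $W$ has the same view in both graphs. Assume that one is visible.

Let $W_0$ consist of the members of $W$ that can be reached from the seam by jumps of at most $15$ positions, landing in $W$. The \emph{left shift} replaces each right $v_p\in W_0$ by $v_{p-d}$. The \emph{right shift} replaces each left $v_p\in W_0$ by $v_{p+d}$. Both fix the rest of $W$. By (C1) and the equality of descriptions, both are injections into $G$ that preserve colours and labels. They also preserve the presence and absence of pointers within $W$, except possibly from a moved vertex to an external one.

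Call a vertex of $W_0$ \emph{sensitive} if it has an external successor and all its member successors lie in $W$. A shift preserves the view if it moves no sensitive vertex, or if $W$ has no external vertex. We may thus assume that $W$ contains a sensitive left vertex $a$, a sensitive right vertex $b$ and an external vertex $w$.

By (C2), $a$ or $b$ has a member successor $e\notin\{a,b\}$. Hence $W=\{a,b,e,w\}$, and by (C2) again $e$ has a member successor outside $W$. By (J3), $b$ has no redirected pointer. So $a$ is the visible vertex with a redirected pointer. Its external successor is $w$, and by (J1) its only right successor is $v_j$.

If $b$ is visible, then its external successor is also $w$. By (\ref{eq:ramsey}), the left shift preserves the view. If $b$ is invisible, replace only $v_j$ by $v_i$. The vertex $a$ remains visible, with corresponding successors. The vertex $v_i$ is invisible by (J2). The remaining member still has a successor outside the set, and $w$ points to no interior member. The view is again preserved. \qed
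\end{proof}

\begin{lemma}\label{lem:four}
Every record graph $G$ of rank at most three has some $G'\preceq_4G$ of polynomial size, using only labels of $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:patch}, assume that $K$ has polynomial size and that every vertex outside $K$ has a patch. All paths below avoid $K$. A vertex outside $K$ is \emph{short} if it reaches at most four vertices, itself included, and \emph{long} otherwise.

\smallskip\emph{Runs.}
We grow a set $S$, initially $K$, in at most $3|K|$ runs. A run starts by adding a successor $x_0\notin S$ of a vertex of $K$, which gives $S_0$. At step $l$, choose a patch $Q_l$ for $x_l$ whose vertices are all reachable from $x_l$ inside $Q_l$, and put $S_{l+1}=S_l\cup Q_l$. If $Q_l$ has an exit outside $S_l$, call it $x_{l+1}$ and continue. Otherwise $Q_l$ is \emph{final} and the run ends.

By induction, $x_l$ is the only vertex of $S_l\setminus K$ that can have a successor outside $S_l$. After the last run, $S$ is successor-closed, and we discard the other vertices. Each vertex of $S\setminus K$ is a non-exit member of a chosen patch.

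Let $Q_l$ be non-final and let $a\in Q_l$ be long. Then $a$ reaches $x_{l+1}$ inside $Q_l$. In particular, $a$ was not added in an earlier run. A path can leave $S_{l'}$ only through $x_{l'}$, so
\begin{equation}\label{eq:local}
a\in S_{l'}\text{ and }l'\leq l\quad\text{imply}\quad x_{l'},\dots,x_{l+1}\in Q_l.
\end{equation}
Since $|Q_l|\leq4$, this forces $l'\geq l-2$.

List the long vertices of each run in order of addition, putting $x_{l+1}$ last within step $l$. A step adds at most three vertices. Hence the long vertices of a non-final patch are at most $15$ positions apart. Remove from these lists all successors of $K$ and all vertices of final patches. This cuts the lists into $O(|K|)$ intervals, and we claim that each interval is a corridor.

\smallskip\emph{The intervals are corridors.}
A pointer to a member comes from a long vertex in a common non-final patch, which gives (C1). An interior member added at step $l$ is followed by more than $30$ steps. It reaches $x_{l+1},\dots,x_{l+4}$ through members, which gives (C2).

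For (C3), consider the vertices $x_l$ within $15$ positions of an interior member. They satisfy (J1) by the invariant of the run, and (J2) because $x_l$ reaches $x_{l+1}$. It suffices to show that (J3) cannot fail at both $x_l$ and $x_{l+1}$.

Suppose it fails at $x_l$. Some member $b$ at or after $x_l$ then has an external successor $w$ and a successor $a$ before $x_l$. The vertex $b$ is a non-exit member of a non-final patch $Q_{l''}$ with $l''\geq l$, and this patch contains $a$ and $w$. Its long vertices are members, so $w$ is short. By (\ref{eq:local}), we get $l''=l$, $b=x_l$ and
\[Q_l=\{a,w,x_l,x_{l+1}\}.\]
If (J3) also fails at $x_{l+1}$, then likewise $Q_{l+1}=\{a',w',x_{l+1},x_{l+2}\}$, with $a'\in S_{l+1}$ long and $w'$ short. The path from $a'$ to $x_{l+2}$ in this patch avoids $w'$ and passes through $x_{l+1}$, so $a'$ points to $x_{l+1}$. The only long vertex of $S_{l+1}$ that can do so is $x_l$. Thus $a'=x_l$, and its successor $a$ must belong to $Q_{l+1}$. This is impossible, since $a$ is long and lies in $S_l\setminus\{x_l\}$.

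\smallskip\emph{Counting.}
Apply Lemma~\ref{lem:splice} to each corridor in turn, which leaves the other corridors intact. Polynomially many long vertices remain. Keep these vertices, the set $K$, and the short vertices reachable from their successors. Each vertex accounts for at most $12$ short ones, so the resulting successor-closed set has polynomial size. \qed
\end{proof}

\section{From Permutations to $\BSR(\SL^k)$}

We now develop the encoding used in all the lower bounds. Fix $k\geq2$. An \emph{axiom} is a quantifier-free formula whose variables are read universally, apart from some designated existential ones. Its \emph{width} is its number of universal variables. As universal variables can be shared, a conjunction of axioms of width at most $m$ gives a sentence of $\BSR_m(\SL^k)$.

\subsection{Sorted Heaps}

In this section and the next, a \emph{cell} is an allocated location.

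\begin{definition}
A \emph{scheme} is a finite set of unary and binary \emph{sorts}, possibly with one ternary sort $\omega$ if $k\geq3$. A unary sort has a finite set of \emph{values} and a set of \emph{target} sorts. Each field of a binary sort has one target, which is not binary. Some fields of unary and binary sorts are declared \emph{injective}.

If $k=2$, distinct binary sorts must have distinct first targets, and the target of an injective second field must not be the second target of another binary sort.
\end{definition}

We introduce pairwise distinct existential variables called \emph{tags}: one for each non-unary sort, and one for each unary sort and value. A cell with tag $t$ and \emph{successors} $y_1,\dots,y_r$ is described by
\[x\pto(y_1,\dots,y_r,t,\dots,t),\qquad\text{where no $y_i$ equals a tag.}\]
We abbreviate this by $x\to_\sigma(y_1,\dots,y_r)$, where $\sigma$ is the sort of $t$. Omitting the sort or the value stands for a disjunction over the possibilities. When $r=k$, the tag is not stored. This is harmless for $\omega$. For $k=2$, the sort of a binary cell is determined by the sort of its first successor.

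The axioms of a scheme are as follows.
\begin{description}
\item[(A1)] If $x\pto(y_1,\dots,y_k)$, then the record has one of the forms of the scheme and its successors satisfy $\alloc$. The width is $k+1$. This is our only use of $\wand$.
\item[(A2)] The successors of unary and binary cells have the prescribed targets. For $k\geq3$, we name a cell, its successors, and the successors of one of them. The width is $5$, or $6$ if $\omega$ is present. For $k=2$, we forbid binary successors of binary cells and restrict the tags in the patterns
\begin{gather*}
x\to y\wedge y\to z,\qquad x\to(y,z)\wedge y\to y'\wedge z\to z',\\
x\to y\wedge y\to(z,z')\wedge z\to z''.
\end{gather*}
The width is $5$.
\item[(A3)] Two cells of one sort that agree on an injective field are equal. The width is $3$ for unary sorts, and $5$ for binary sorts if $k\geq3$. If $k=2$, a sixth variable reads the sort of the shared successor. It is unnecessary when all binary fields are injective.
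\end{description}

\subsection{Networks}

A \emph{network} is a scheme containing the following sorts, and possibly others.
\begin{itemize}
\item The \emph{ports} are unary sorts forming a tree with root $o$. The field of each port other than $o$ is injective, and its only target is the parent.
\item An \emph{attached} sort is a binary sort with a designated injective field whose target is a port. It is an \emph{arc} from $\tau$ to $\tau'$ if its targets are the ports $\tau,\tau'$ and the first field is the designated one. An arc is \emph{bijective} if both fields are injective.
\item Let $\sigma_1,\dots,\sigma_n$ list the ports and attached sorts. There are \emph{auxiliary} sorts $g_i,l_i,r_i$ for $1\leq i\leq n$. Their fields, and that of $o$, are injective, with targets
\[o\to g_1,\quad g_i\to(l_i,r_i),\quad l_i\to\sigma_i,\quad r_i\to g_{i+1}\ (i<n),\quad r_n\to o.\]
\end{itemize}
Using existential variables, we also require a cell of sort $o$. Such cells are called \emph{nodes}, and $D$ denotes the set of nodes.

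\begin{lemma}\label{lem:network}
In every model of a network, following successors up to $o$ is a bijection from the cells of each port onto $D$. The designated field of each attached sort is a bijection onto the cells of its port. Hence each arc defines a map $D\to D$, which is a permutation if the arc is bijective.
\end{lemma}
\begin{proof}
The ports, attached sorts and auxiliary sorts are strongly connected by injective fields. The heap is finite, so these sorts have equally many cells. Every injection between them is therefore onto. \qed
\end{proof}

We say that a port cell lies \emph{over} the corresponding node.

Conversely, take a finite nonempty set $D$ and a permutation $f$ for each arc. The \emph{standard heap} has a cell $(\sigma,d)$ for every $d\in D$ and every port, attached or auxiliary sort $\sigma$. If a field has one of these sorts $\tau$ as its target, it points from $(\sigma,d)$ to $(\tau,d)$. The exception is the second field of an arc, which points to $(\tau,f(d))$. Cells of other sorts will be specified when needed. The universe consists of the cells and tags, with or without infinitely many unused locations. Unused locations do not affect our axioms, so each reduction below works for finite and infinite satisfiability at once.

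\begin{lemma}\label{lem:bits}
With polynomially many further ports and axioms of width $5$, one can give each node a vector of bits and require that:
\begin{enumerate}
\item a given boolean circuit accepts the bits of $d$ and $f(d)$ for all $d\in D$, where $f$ is a given arc;
\item at least one node, or at most one node, has a given bit set.
\end{enumerate}
A bit can be read at any cell of an original port with one additional variable.
\end{lemma}
\begin{proof}
Give each original port $\tau$ a child $\tau[i]$ with values $\{0,1\}$, for every bit $i$. An axiom of width $4$ equates the $i$th bits at a port cell and at its successor in the parent port.

Use extra bits of $d$ for a copy of the relevant bits of $f(d)$ and for the gates of the circuit. The copy is checked on the pattern $x\to(a,b)\wedge u\to a\wedge u'\to b$. The arc is identified by the tag of $x$ or, if $k=2$, by that of $u$. A gate involves three bits at one node, hence four variables. For item 2, existence uses existential variables, and uniqueness has width $4$. \qed
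\end{proof}

Two reductions use further binary sorts, whose cells we call \emph{links}. We force links to exist by means of \emph{tokens}. A token sort $t$ is unary and injective, has values $\{0,1\}$, and has as targets some link sorts and $t$ itself. We add an attached sort with two injective fields, whose targets are $t$ and a new port. Each node then has a token of its own.

Axioms of width $5$ say that the value of this token is a given bit of the node, and that a token of value $1$ points to a link. Thus the nodes of a set $A$ defined by a bit \emph{supply} $|A|$ distinct links. In a standard heap, tokens of value $0$ point to themselves, and those of value $1$ are matched with the intended links.

\section{Bernays-Sch\"onfinkel-Ramsey $\SL^k$ with $m$ Universal Quantifiers}

We prove the lower bounds first and then the matching \pspace\ upper bound. Lower bounds extend to larger $m$ by adding unused quantifiers.

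\subsection{Undecidability}

\begin{theorem}\label{thm:undec}
Finite and infinite satisfiability are undecidable for $\BSR_m(\SL^k)$ if $k\geq3$ and $m\geq\max(6,k+1)$, and also if $k=2$ and $m\geq7$.
\end{theorem}
\begin{proof}
We force two permutations to commute by closing two triangles. Indices are taken modulo $3$. Let $p_i$ and $q_i$ be six children of $o$. Let $s_i=o$ if $k\geq3$, and let the $s_i$ be three further children if $k=2$. Take arcs $\alpha_i$ from $s_i$ to $o$, bijective arcs $\beta_i$ from $p_i$ to $p_{i+1}$, and bijective arcs $\gamma_i$ from $q_i$ to $q_{i+1}$.

The equality $\beta_i=\alpha_i$ of maps on $D$ is expressed by the first axiom below if $k\geq3$, and by the second if $k=2$:
\begin{align*}
x\to(a,b)\wedge a\to_{p_i}a'\wedge x'\to_{\alpha_i}(a',v)&\;\Rightarrow\;b\to_{p_{i+1}}v,\\
x\to(a,b)\wedge a\to_{p_i}u\wedge a'\to_{s_i}u\wedge x'\to(a',v)&\;\Rightarrow\;b\to_{p_{i+1}}v.
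\end{align*}
Their widths are $6$ and $7$. In the same way we require $\gamma_0=\alpha_1$, $\gamma_1=\alpha_0$ and $\gamma_2=\alpha_2$. Next we enforce
\begin{equation}\label{eq:tri}
\beta_2\beta_1\beta_0=\gamma_2\gamma_1\gamma_0=\mathrm{id}.
\end{equation}

For $k=2$, use the axiom of width $7$
\[x\to(a,b)\wedge x'\to(b,c)\wedge x''\to(c,d)\;\Rightarrow\;d\approx a.\]
Only the $p_i$ and $q_i$ occur both as a first and as a second target of binary sorts. So this axiom is equivalent to (\ref{eq:tri}).

For $k\geq3$, add two attached sorts with targets $(\omega,p_0)$ and $(\omega,q_0)$, and the axioms of width $6$
\begin{align*}
x\to(w,a)\wedge w\to(a_0,a_1,a_2)&\;\Rightarrow\;a_0\approx a,\\
w\to(a_0,a_1,a_2)\wedge x\to(a_i,b)&\;\Rightarrow\;b\approx a_{i+1}\qquad(i=0,1,2).
\end{align*}
By Lemma~\ref{lem:network} and the first axiom, each cell of sort $p_0$ or $q_0$ is the first successor of a ternary cell. By the second axiom, three consecutive arcs starting there run through the successors of that ternary cell and return. This gives (\ref{eq:tri}). Conversely, if (\ref{eq:tri}) holds, the standard heap satisfies these axioms once we add a ternary cell for each triangle.

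Finally, use Lemma~\ref{lem:bits} to give each node a tile, compatible horizontally along $\alpha_0$ and vertically along $\alpha_1$. In a model, the $\alpha_i$ are permutations of a finite nonempty set, and $\alpha_0\alpha_1=\alpha_1\alpha_0$ by (\ref{eq:tri}). For any node $d$, the tiles of $\alpha_0^i\alpha_1^j(d)$ therefore tile a torus.

Conversely, a tiled torus gives a standard heap in which $\alpha_0,\alpha_1$ are the unit translations and $\alpha_2=(\alpha_1\alpha_0)^{-1}$. We have reduced (D1) to both problems. \qed
\end{proof}

\subsection{Lower Bounds for the Four Remaining Fragments}

\begin{theorem}\label{thm:five}
For $2\leq k\leq4$, finite and infinite satisfiability for $\BSR_5(\SL^k)$ are \nexp-hard, and the least size of a satisfying heap has no polynomial bound. For $k\in\{3,4\}$, both problems are \expspace-hard.
\end{theorem}
\begin{proof}
For the first claim, take two bijective arcs between four distinct ports. All binary fields are injective, so (A1)--(A3) have width at most $5$. By Lemma~\ref{lem:bits}, give each node a tile and a position in $\Z_{2^n}\times\Z_{2^n}$. Require that the two arcs increment the respective coordinates, that the tiling constraints of (D2) hold, and that exactly one node has position $(0,0)$.

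The arcs are permutations, so all positions are taken equally often, hence exactly once. Models thus yield solutions of (D2), and solutions yield standard heaps. Every model has at least $4^n$ cells.

For $k\in\{3,4\}$, we reduce from (D3), representing each row by the leaves of a tree. Bits define sets of nodes $A_0,\dots,A_n$ with $A_0\neq\emptyset$. Two bijective arcs map each $A_j$, $j<n$, into disjoint subsets of $A_{j+1}$. Thus $|A_j|\geq2^j|A_0|$.

Add unary sorts $u_1,\dots,u_n$, where $u_j$ has target $u_{j-1}$ and $u_0=o$. We call the successor of such a cell its parent, and require the parents of $u_1$-cells to lie in $A_0$. The value of a cell includes a binary digit. Two cells of one sort with the same parent and digit must be equal, so there are at most $2^j|A_0|$ cells of sort $u_j$. The value also includes a carry, which is $1$ at depth one and is otherwise the conjunction of the parent's digit and carry. Values of $u_n$ include a tile.

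Take two bijective arcs from $o$ to $o$. One is required to be the identity, and the other is a permutation $\pi$ preserving $A_0$. For each of them, denoted $F_0$, and for $1\leq j\leq n$, add two link sorts:
\begin{itemize}
\item $F_j$, with targets $(u_j,u_j)$ and both fields injective;
\item $M_j$, with targets $(u_j,u_{j-1})$ and the first field injective.
\end{itemize}
Let $A_j$ supply links of each of these sorts. Comparing cardinalities shows that the trees are complete, that $F_j$ is a permutation of the $u_j$-cells, and that $M_j$ is defined on all of them. The axioms of width $5$
\begin{align*}
x\to_{M_j}(y,z)\wedge x'\to_{F_{j-1}}(y',z)&\;\Rightarrow\;y\to y',\\
x\to_{M_j}(y,z)\wedge x'\to_{F_j}(y,z')&\;\Rightarrow\;z'\to z
\end{align*}
then give $\mathrm{parent}(F_j(y))=F_{j-1}(\mathrm{parent}(y))$.

Five variables suffice to read the values at both ends of a link. Above $\pi$, require $F_j$ to preserve digits. Above the identity, require it to add the carry to the digit modulo $2$. The leaves form the set $\Z_{2^n}\times A_0$, and the two maps $F_n$ send $(a,d)$ to $(a,\pi d)$ and $(a+1,d)$. Impose the domino constraints along these maps, and require the given tile to occur.

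The $\pi$-orbit where that tile occurs solves (D3). Conversely, a solution gives a standard heap with $A_0=\Z_b$, disjoint sets $A_j$ of size $2^jb$, and the trees and links just described. \qed
\end{proof}

\begin{theorem}\label{thm:six}
Neither finite nor infinite satisfiability for $\BSR_6(\SL^2)$ is decidable in elementary time.
\end{theorem}
\begin{proof}
Let $n_0=1$ and $n_{i+1}=n_i2^{n_i}$. We reduce, in polynomial time, the following problem: given a deterministic Turing machine and $r$ in unary, does the machine halt on the blank tape within $n_r$ tape cells? By the space hierarchy theorem, this problem is not elementary.

\smallskip\emph{A binary relation.}
Let $p,p'$ be children of $o$. Take a bijective arc $\pi$ from $p$ to $p'$, and a bijective arc $\theta$ between two new ports. There are two link sorts: \emph{positive}, with targets $(o,p)$, and \emph{negative}, with targets $(p',o)$. A link is \emph{for} the pair of nodes over which its successors lie. We require that binary cells with the same two successors are equal, and we forbid the patterns
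\begin{gather}
x\to(a,b)\wedge x'\to(a',b')\wedge a'\to_{p'}a\wedge b\to_pb',\label{eq:excl}\\
x\to(a,b)\wedge x'\to(b,c)\wedge x''\to(c,a).\label{eq:cyc}
\end{gather}
Both have width $6$. Together with the equality axiom, (\ref{eq:excl}) allows at most one link for each pair. Write $R(d,e)$ if there is a positive link for $(d,e)$. Such a link, the $\pi$-arc at $e$, and a negative link for $(\pi e,d)$ would match (\ref{eq:cyc}). Hence
\begin{equation}\label{eq:prop}
\text{if $R(d,e)$ and there is a link for $(\pi e,d)$, then $R(\pi e,d)$.}
\end{equation}

\smallskip\emph{Levels and lanes.}
Bits define disjoint $\pi$-invariant sets $A_0,\dots,A_{r+1}$ and mark some nodes as \emph{starts}. All nodes of $A_0$ are starts, and $\theta$ maps $A_{i+1}$ to starts of $A_i$. The axioms below will ensure, for $i\leq r$:
\begin{quote}
$(H_i)$ Along every $\pi$-orbit in $A_i$, starts occur exactly every $n_i$ steps.
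\end{quote}
Clearly $(H_0)$ holds.

A \emph{lane} of level $i$ is a set $B\subseteq A_i$, defined by a bit, that contains exactly one start and satisfies $d\in B\Leftrightarrow\pi d\in B$ whenever $\pi d$ is not a start. For each lane, $A_i$ supplies one family of links for pairs in $B\times A_{i+1}$ and another for pairs in $A_{i+1}\times B$. Each end of such a link is constrained by an axiom of width $5$, naming the token, the link, its successors and one bit.

Assume $(H_i)$ and put $n=n_i$. Then $B=\{b_0,\dots,b_{n-1}\}$, where $b_0$ is its start and $b_j=\pi^jb_0$. Since $\theta$ is injective, $|A_i|\geq n|A_{i+1}|$. So \emph{every} pair in $B\times A_{i+1}$ and $A_{i+1}\times B$ has a link.

Each lane has an input bit $I$ and an output bit $O$ on $A_{i+1}$. We forbid a negative link for $(b_0,e)$ when $I(e)$ holds. By (\ref{eq:prop}), $I(e)$ then implies
\[R(b_j,\pi^je)\quad\text{and}\quad R(\pi^{j+1}e,b_j)\qquad(0\leq j<n).\]
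We use two kinds of lanes.
\begin{itemize}
\item In a \emph{delay} lane, we require $R(e,b_{n-1})\Rightarrow O(e)$. Thus $I(e)$ implies $O(\pi^ne)$.
\item In a \emph{spacing} lane, we require $R(e,b_j)\Rightarrow O(e)$ for $j<n-1$. Thus $I(e)$ implies $O(\pi^je)$ for $0<j<n$.
\end{itemize}
The first and last nodes of a lane are recognized by bits. Each of these axioms therefore names one link and a bit at each end, and has width $5$. With two delay lanes, one for a bit $\xi$ and one for its negation, each $e\in A_{i+1}$ holds the \emph{delayed} bit $\xi^-(e)=\xi(\pi^{-n}e)$.

\smallskip\emph{Counters and configurations.}
On $A_{i+1}$, take a bit $\xi$ with $\xi=\neg\xi^-$. Call $e$ a \emph{marker} if $\xi(e)\neq\xi(\pi^{-1}e)$. Every orbit has a marker, and markers recur after $n$ steps. A spacing lane forbids markers in between. The orbits are thereby divided into \emph{blocks} of length $n$.

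If $i<r$, each node of $A_{i+1}$ has a digit $\delta$ and a carry $\kappa$, with $\delta=\delta^-\oplus\kappa$. The carry is $1$ at a marker. Elsewhere it is the value of $\kappa\wedge\delta^-$ at the preceding node. Successive blocks thus count modulo $2^n$. We declare a node a start if and only if it is a marker and $\kappa\wedge\delta^-$ holds at the preceding node. This gives $(H_{i+1})$.

On $A_{r+1}$, blocks encode configurations of length $n_r$, and at least one block is flagged. A flagged block holds the initial configuration and follows a halting one. Any other block holds the successor of the preceding configuration, and the head may not leave the block. With delayed symbols and copies of neighbouring bits, these are conditions of the kind allowed by Lemma~\ref{lem:bits}. In a model, the blocks from one flag up to the next therefore form a halting computation.

\smallskip\emph{Constructing a model.}
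Suppose that the machine halts within the space bound, and let $s\geq1$ bound the number of lanes per level. Let $A_{r+1}$ be one orbit that repeats the computation $2s$ times. For $i=r,\dots,0$, let $A_i$ be one orbit of length $n_i|A_{i+1}|$. Each orbit above level zero has an even number of blocks, so all bits can be assigned as intended. Extend the bijections from $A_{i+1}$ to the starts of $A_i$ to a permutation $\theta$. Choose the lanes of level $i$ as distinct, pairwise non-adjacent periods of $A_i$.

For each lane, create one link for each pair $(b_j,e)$ and $(e,b_j)$. The first is positive if and only if $I(\pi^{-j}e)$ holds, and the second if and only if $I(\pi^{-j-1}e)$ holds. The numbers of links and tokens agree, and the input and output axioms hold.

By the choice of targets, a match of (\ref{eq:cyc}) would consist of a positive link for some $(d,e)$, a $\pi$-arc, and a negative link for $(\pi e,d)$. Within a lane, our choice of signs excludes this. For the pair $(e,b_{n-1})$, there is no link for $(\pi b_{n-1},e)$, because the lanes are not adjacent. All axioms are therefore satisfied. \qed
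\end{proof}

\subsection{The \pspace-complete Fragments}

\begin{theorem}\label{thm:pspace}
Let $k\geq2$ and $m\leq\max(4,k)$. If a sentence $\varphi\in\BSR_m(\SL^k)$ has a finite model, it has one whose universe is polynomial in $k$ and the size of $\varphi$. If it has an infinite model, it has one with a heap of polynomial size. Finite and infinite satisfiability are \pspace-complete, and remain in \pspace\ when $k$ and $m$ are given in unary as part of the input.
\end{theorem}
\begin{proof}
Hardness holds already for quantifier-free formulae \cite{CYO01}; see \cite[Theorems 2 and 3]{EIP18} for the two kinds of universe.

For the model bounds, we may assume $m\geq1$. Let $N$ be the size of $\varphi$. A model with at most $9N$ locations is already small. Otherwise, form its record graph, which has at most $(k+8)N$ protected vertices.

If $m\leq k$, apply Lemma~\ref{lem:hide}. If not, then $k\leq3$ and $m\leq4$. The number of colours and labels is then polynomial in $N$, and we apply Lemma~\ref{lem:four}. In both cases, Lemma~\ref{lem:transfer} yields a model of the required size.

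The decision procedure enumerates the structures, or heaps, within this bound and checks each by Corollary~\ref{cor:mc}. \qed
\end{proof}

\begin{corollary}
For $k\geq2$, and for finite as well as infinite satisfiability:
\begin{enumerate}
\item $\BSR_m(\SL^k)$ has polynomially bounded satisfying heaps if and only if $m\leq\max(4,k)$.
\item It is in \pspace\ if and only if $m\leq\max(4,k)$, assuming $\pspace\neq\nexp$ in the single case $(k,m)=(2,5)$.
\item For $k\geq5$, it is decidable if and only if $m\leq k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:undec}--\ref{thm:pspace}. For item 1, a polynomial bound would imply decidability by Corollary~\ref{cor:mc}, since the sentences of Theorem~\ref{thm:undec} are unaffected by unused locations. For item 2, use $\pspace\neq\expspace$. \qed
\end{proof}

\section{Conclusions and Future Work}

With $k\geq2$ fields and unrestricted separating connectives, $\max(4,k)$ universal quantifiers can be added to existential Separation Logic without increasing its complexity. One more destroys the polynomial model property, and for $k\geq5$ it already causes undecidability.

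Decidability remains open for $(k,m)\in\{(2,5),(2,6),(3,5),(4,5)\}$. Our lower bounds in these cases rely on counting in finite heaps. A decision procedure would have to handle such global constraints, which the local rewiring of Section~3 does not address.

\end{document}
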